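\documentclass[11pt]{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sH}{\mathsf H}
\newcommand{\sM}{\mathsf M}
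\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\enspace}

\title{\bfseries Isolated singularities of solutions to the Yamabe equation on arbitrary manifolds and for analytic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han, Jiang, Wang, Xiong and Zhang proved that an isolated singularity of a positive solution to the Yamabe equation is removable or of Fowler type when $n\le29$, and they gave a smooth counterexample on $\mathbb{RP}^n$ for each $n\ge30$. We show that, for $n\ge30$, counterexamples exist on every closed manifold that admits positive scalar curvature. The background metric can be taken $C^1$-close to any given metric with positive Yamabe constant, the solution can grow faster than any prescribed function along a sequence, and its conformal metric can be complete or incomplete. In all sufficiently high dimensions we also construct counterexamples on every such manifold with a \emph{real analytic} background metric. These solutions are complete and grow more slowly than the fundamental solution.
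\end{abstract}

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\ge3$, and fix $o\in M$. For a metric $g$ with distance $d_g$, put
\[
L_g:=\Delta_g-c(n)\Scal_g,\qquad c(n):=\frac{n-2}{4(n-1)},\qquad m:=\frac{n-2}2,\qquad p:=\frac{n+2}{n-2}.
\]
We study smooth solutions of
\begin{equation}\label{eq:yamabe}
-L_gu=n(n-2)u^p,\qquad u>0\qquad\text{in }M\setminus\{o\}.
\end{equation}
The Euclidean models are the Fowler solutions $|x|^{-m}v(-\log|x|)$, where the profile $v$ is a positive periodic solution of $v''-m^2v+n(n-2)v^p=0$.

We prove two theorems.

\begin{theorem}\label{thm:smooth}
Let $n\ge30$, and let $g_0$ be a smooth metric on $M$ with positive Yamabe constant. Fix a neighborhood $\cU$ of $o$, a number $\eps>0$, and a nonincreasing function $\varphi:(0,\infty)\to(0,\infty)$. There are a smooth metric $g$, with $g=g_0$ outside $\cU$ and $\|g-g_0\|_{C^1}<\eps$, and a solution $u$ of \eqref{eq:yamabe} such that
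\begin{equation}\label{eq:fast}
\limsup_{x\to o}\frac{u(x)}{\varphi(d_g(x,o))}=\infty,\qquad
\lim_{r\to0}\frac1{\varphi(r)}\int_{\{d_g(\cdot,o)>r\}}u^{\frac{2n}{n-2}}\dd V_g=\infty.
\end{equation}
The pair $(g,u)$ can be chosen to have either one of the following properties:
\begin{itemize}
\item[\textup{(i)}] $u(x)\ge c\,d_g(x,o)^{-\frac{n-2}2}$ for some $c>0$;
\item[\textup{(ii)}] $u$ is bounded on a curve of finite length that ends at $o$.
\end{itemize}
If $g_0$ is conformally flat near $o$, then $g$ can be taken in any $C^\infty$ neighborhood of $g_0$, with $g-g_0$ vanishing to infinite order at $o$.
\end{theorem}

\begin{theorem}\label{thm:analytic}
There is an integer $n_0$ with the following property. Let $M$ be real analytic of dimension $n\ge n_0$, let $g_0$ be a smooth metric with positive Yamabe constant, and let $\eps>0$. There are a real analytic metric $g$ on $M$ with $\|g-g_0\|_{C^1}<\eps$ and a solution $u$ of \eqref{eq:yamabe} such that $u(x)\ge c\,d_g(x,o)^{-\frac{n-2}2}$ for some $c>0$ and
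\begin{equation}\label{eq:rate}
0<\limsup_{x\to o}d_g(x,o)^{\frac{n-2}2+N}u(x)<\infty,
\qquad N:=\frac{2(n-2)}{\lfloor\sqrt n/2\rfloor}.
\end{equation}
If $g_0$ is conformally flat near $o$, then $g$ can be taken in any $C^\infty$ neighborhood of $g_0$.
\end{theorem}

Some comments on these results follow.

\begin{itemize}
\item[-] For flat metrics, Caffarelli--Gidas--Spruck~\cite{CGS} proved that an isolated singularity is removable or asymptotic to a Fowler solution. This was extended to all smooth metrics by Marques~\cite{Marques08} for $n\le5$, by Xiong--Zhang~\cite{XZ} for $n=6$, and by Han--Jiang--Wang--Xiong--Zhang~\cite{I} for $n\le29$. The closest earlier work is their counterexample \cite[Theorem~1.1]{II}, which is the case of Theorem~\ref{thm:smooth}(i) with the round $\mathbb{RP}^n$ and the first limit in \eqref{eq:fast} for $\varphi(r)=r^{2-n}$. On $\mathbb{RP}^n$, their induction would give faster peaks as well. They also report an unpublished incomplete example. Liao~\cite{Liao} constructed analogous smooth examples for the boundary problem.

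\item[-] The hypotheses on $n$ and $g_0$ in Theorem~\ref{thm:smooth} cannot be relaxed. Testing \eqref{eq:yamabe} with $\phi^2/u$, and using that a point has zero capacity, shows that any metric admitting a solution has positive Yamabe constant. Together with \cite{I}, we obtain: \emph{$M$ carries a smooth metric and a solution of \eqref{eq:yamabe} whose singularity is neither removable nor of Fowler type if and only if $n\ge30$ and $M$ admits positive scalar curvature.} In case (i) the metric $u^{4/(n-2)}g$ is complete, and in case (ii) it is not.

\item[-] The metrics in \cite{II}, like those in the noncompactness examples of Brendle~\cite{Brendle}, Brendle--Marques~\cite{BM}, Marques~\cite{Marques09} and Gong--Li--Matos~\cite{GLM}, contain infinitely many cutoff perturbations and are not analytic. Theorem~\ref{thm:analytic} shows that the failure of Fowler asymptotics does not depend on this device. We know of no earlier analytic example, even locally. If $M$ is a submanifold of a Euclidean space, our $g$ can be taken to be the restriction of a tensor with polynomial coefficients.

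\item[-] Han--Xiong--Zhang~\cite{HXZ} proved the classification in high dimensions under two assumptions: the metric is flat of order at least $(n-2)/2$ at $o$, and $u=O(|x|^{2-n})$. By \cite{II}, the second assumption is needed. Since $N\sim4\sqrt n$, the solutions in Theorem~\ref{thm:analytic} are $o(|x|^{2-n})$, so the first assumption is also needed for large $n$.

\item[-] Theorem~\ref{thm:analytic} falls short of Theorem~\ref{thm:smooth} in two respects. Our $n_0$ is large and is not computed, and the growth has the fixed rate \eqref{eq:rate}. We do not determine the least dimension of an analytic counterexample, nor whether analytic metrics allow faster growth.

\item[-] Solutions with Fowler ends on general manifolds were constructed by Byde~\cite{Byde}, Silva Santos~\cite{Santos}, Chru\'sciel--Pacard--Pollack~\cite{CPP} and Chen--Ma~\cite{ChenMa}; we use Byde's theorem. For the flat equation with variable scalar curvature, arbitrarily large singular solutions go back to Taliaferro~\cite{Taliaferro}.
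\end{itemize}

\subsection*{Overview of the proofs}

A bubble of scale $\mu$ and center $b$, placed on a background solution $V$, lowers the energy to leading order by
\[
\Psi(\mu,b)=\cA(\mu,b)+\Lambda\mu^mV(b).
\]
Here $\Lambda>0$ is a constant and $\cA$ is quadratic in the deviation of the metric from the flat one. We need infinitely many stable critical points of $\Psi$ with $b\to o$. As in \cite{Brendle,BM}, the deviation is a polynomial multiple of a quadratic tensor of Weyl type. Profiles that are constant along a line appear in \cite{GLM}; ours vary slowly along a plane.

For Theorem~\ref{thm:smooth} we follow the mechanism of \cite{II}. Each bubble has its own cutoff perturbation, for which $\cA$ has order $\mu^{12}$ and dominates the second term.

For Theorem~\ref{thm:analytic}, one weighted homogeneous polynomial has to hold all the bubbles. Then $\cA$ has no critical point, by Euler's identity, and the interaction with $V$ must act at leading order. We choose the weights so that both terms have order $|b|^N$ along a cusp through $o$. The term $\cA$ decreases toward $o$. Just inside a thin neck, however, a Fowler solution grows like $|x|^{2-n}$, and there the second term increases toward $o$. The two forces can balance if $\cA$ falls steeply enough as a function of $\mu$, which we arrange in high dimensions. The periodicity of the Fowler profile then repeats the critical point at every neck.

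An analytic metric cannot be modified one bubble at a time. We therefore insert all bubbles simultaneously, by splitting the equation into local problems and one outer problem (compare \cite{dPKW}) and applying the Schauder--Tychonoff theorem. The cokernel of the outer problem is removed by finitely many variations of the metric, using the theory of static potentials \cite{FM,Corvino}.

Section~\ref{sec:main} states the insertion propositions and deduces the theorems. Section~\ref{sec:linear} treats the backgrounds, Section~\ref{sec:projected} the local problem, and Section~\ref{sec:energy} the bubble parameters. Section~\ref{sec:insertion} proves the insertion propositions. Appendix~\ref{app} contains the calculations for the model energy.

\medskip\noindent\textbf{Constants and notation.}
From now on $n\ge30$ and $f(t):=n(n-2)t_+^p$. Constants $c,C>0$ may depend on $n$, the background, and the fixed profiles, but not on the bubble parameters. We fix a radial cutoff $0\le\chi\le1$ on $\R^n$ that equals one on $B_{1/2}$ and is supported in $B_1$. We write
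\[
x=(x',y)\in\R^{n-2}\times\R^2,\qquad z=(x_1,\dots,x_4),\qquad r=|x'|,\qquad\rho=|z|,\qquad\Pi=\{x'=0\}.
\]
A function is \emph{invariant} if it is unchanged by the action of $O(4)\times O(n-6)$ on $x'$.

\section{Bubble insertion and the proofs of the main theorems}\label{sec:main}

A metric $\hat g$ is \emph{nonstatic} on a connected open set $\cO$ if the equation
\begin{equation}\label{eq:static}
\nabla^2\psi-(\Delta\psi)\hat g-\psi\operatorname{Ric}_{\hat g}=0
\end{equation}
has only the zero solution on $\cO$. Its left side is the adjoint of the linearized scalar curvature, applied to $\psi$.

A \emph{background} $(g_*,V,\cO)$ consists of a smooth metric $g_*$ on $M$ that is Euclidean in a chart $x$ centered at $o$, a solution $V$ of \eqref{eq:yamabe} for $g_*$, and a connected open set $\cO$ with $o\notin\overline\cO$ on which $V^{4/(n-2)}g_*$ is nonstatic. We require one of the following.
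\begin{itemize}
\item[-] $V$ extends to a smooth positive function on $M$ (a \emph{regular} background).
\item[-] $V=(1+o(1))V_0$ at $o$, where $V_0=|x|^{-m}v(-\log|x|)$ has a nonconstant profile $v$ (a \emph{Fowler} background). The number $\min v$ is its \emph{neck size}.
\end{itemize}
In the second case the asymptotics may be differentiated, by interior estimates.

\begin{lemma}\label{lem:background}
Let $g_1$ have positive Yamabe constant and be Euclidean in a chart at $o$, and let $\cU$ be a neighborhood of $o$. Every $C^\infty$ neighborhood of $g_1$ contains a metric $g_*$, equal to $g_1$ near $o$ and outside $\cU$, that belongs to a regular background and to Fowler backgrounds of arbitrarily small neck size, with $\cO\subset\cU$.
\end{lemma}

\begin{proposition}\label{prop:smooth}
Let $(g_*,V,\cO)$ be a background. Let $a_j\to0$ be distinct points of the positive $y_1$-axis, all sufficiently close to $0$, put $D_j=B_{|a_j|/2}(a_j)$, and let $\mu_j^*>0$. Every $C^\infty$ neighborhood of $g_*$ contains a metric $g$ with the following properties. The tensor $g-g_*$ vanishes outside $\cO\cup\bigcup_jD_j$, and it vanishes to infinite order at $o$. There is a solution $u\ge V/2$ of \eqref{eq:yamabe} with $u\le2V$ outside $\bigcup_jD_j$. There are disjoint balls $B_{\mu_j}(b_j)\subset D_j$ such that
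\begin{equation}\label{eq:mass}
\mu_j\le\mu_j^*,\qquad\int_{B_{\mu_j}(b_j)}u^{p+1}\dd x\ge c>0\qquad\text{for all }j.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:analytic}
For every sufficiently large $n$ there is $v_0>0$ with the following property. Let $(g_*,V,\cO)$ be a Fowler background of neck size less than $v_0$, and let $\cT$ be a dense linear subspace of the smooth symmetric $2$-tensors on $M$. Every $C^\infty$ neighborhood of $g_*$ contains a metric $g\in\cT$ admitting a solution $u\ge cV$ of \eqref{eq:yamabe} that satisfies \eqref{eq:rate}.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
\step{Step 1. Flattening the metric.}
If $g_0$ is conformally flat near $o$, write $g_0=\Omega g_1$, with $\Omega$ smooth and positive and $g_1$ Euclidean near $o$. Otherwise set $\Omega=1$ and, in normal coordinates,
\[
g_1=g_0+\chi(x/t)(|dx|^2-g_0).
\]
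Then $\|g_1-g_0\|_{C^1}=O(t)$, and $\Scal_{g_1}$ is bounded independently of $t$. By the H\"older and Sobolev inequalities, the quadratic forms of $L_{g_1}$ and $L_{g_0}$ on $H^1(M)$ differ by $o(1)$ as $t\to0$. So $g_1$ has positive Yamabe constant for small $t$. Since \eqref{eq:yamabe} is conformally covariant, it suffices to work near $g_1$ and to multiply the final metric by $\Omega$.

\step{Step 2. The peaks and the volume.}
Take from Lemma~\ref{lem:background} a Fowler background for (i) and a regular one for (ii). Choose $a_j$, with $D_j\subset\cU$, tending to zero so slowly that
\[
\#\{j:|a_j|\ge\sqrt t\}/\varphi(t)\to\infty\qquad\text{as }t\to0.
\]
Choose $\mu_j^*$ with $(\mu_j^*)^{-m}\ge j\varphi(|a_j|^2)$, and apply Proposition~\ref{prop:smooth}. On $D_j$ we have $d_g(\cdot,o)\ge c|a_j|$. By \eqref{eq:mass}, $u\ge c\mu_j^{-m}$ at some point of $D_j$, which gives the first limit in \eqref{eq:fast}. Summing the integrals in \eqref{eq:mass} gives the second. Property (i) follows from $u\ge V/2$. Property (ii) follows from $u\le2V$ on the negative $y_1$-axis.
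\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Choose $\Omega$ and $g_1$ as above, and take a Fowler background of neck size less than $v_0$. By Grauert's theorem~\cite{Grauert}, $M$ embeds analytically in a Euclidean space. The restrictions $h$ of symmetric tensors with polynomial coefficients are analytic, and they are dense in $C^\infty$ by the Weierstrass theorem. Apply Proposition~\ref{prop:analytic} to the space $\cT$ of all tensors $\Omega^{-1}h$, and multiply the resulting metric by $\Omega$.
\end{proof}

\section{Linear and nonlinear estimates for the backgrounds}\label{sec:linear}

Fix a background. For a regular background let $\cX=W^{2,2n}(M)$ and $\cY=L^{2n}(M)$. For a Fowler background, let $\mathsf d$ be a smooth positive function on $M\setminus\{o\}$ equal to $|x|$ near $o$, and define $\cX,\cY$ by
\[
\|w\|_\cX=\sum_{i=0}^2\|\mathsf d^{m+i-1/2}\nabla^iw\|_{L^{2n}(\mathsf d^{-n}\dd V_{g_*})},\qquad
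\|E\|_\cY=\|\mathsf d^{m+3/2}E\|_{L^{2n}(\mathsf d^{-n}\dd V_{g_*})}.
\]
In both cases the Sobolev embedding gives, for small $t$,
\begin{equation}\label{eq:sobolev}
|w|\le C\|w\|_\cX V,\qquad t^m\|w(t\,\cdot)\|_{C^{1,1/2}(B_2\setminus B_{1/2})}\le Ct^{1/2}\|w\|_\cX.
\end{equation}
For a metric $g$, let $g^\flat$ be the conformal metric with volume form $\dd V_{g_*}$. Set
\[
\cF(g,W)=-L_{g^\flat}W-f(W),\qquad\cL=-L_{g_*}-f'(V),\qquad\cD h=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\cF(g_*+th,V).
\]
If $h(o)=0$, then $|x|^i|\nabla^ih|\le C|x|\|h\|_{C^2}$ for $i\le2$, and hence $\|\cD h\|_\cY\le C\|h\|_{C^2}$.

\begin{lemma}\label{lem:inverse}
There are finitely many smooth tensors $h_i$, compactly supported in $\cO$, such that
\[
(w,\tau)\longmapsto\cL w+\sum_i\tau_i\cD h_i,\qquad w\in\cX,\ \tau_i\in\R,
\]
has a bounded linear right inverse $\cG$ defined on $\cY$. The same holds for all smooth tensors that are sufficiently $C^2$-close to the $h_i$ and vanish at $o$.
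\end{lemma}

\begin{proof}
\step{Step 1. The Fowler end.}
We use the standard separation of variables; see \cite{MPU} and \cite[Section~3]{II}. With $\sigma=-\log|x|$, $\bar w=|x|^mw$ and $\bar E=|x|^{m+2}E$, the equation $-\Delta w-f'(V_0)w=E$ becomes
\[
-\bar w_{\sigma\sigma}-\Delta_{S^{n-1}}\bar w+(m^2-f'(v))\bar w=\bar E.
\]
Suppose that $e^{\sigma/2}\bar E\in L^{2n}$ and that $\bar E$ vanishes for $\sigma$ below a fixed number. The conserved quantity
\begin{equation}\label{eq:hamiltonian}
\tfrac12(v')^2-\tfrac12m^2v^2+2m^2v^{p+1}
\end{equation}
is negative, so $v^{p-1}<1/4$ and $|v'|<mv$.

On spherical harmonics of degree at least two, $-\Delta_{S^{n-1}}+m^2-f'(v)\ge(n+2)/2\ge1$. The Lax--Milgram theorem gives a solution, and its norm in $L^2(S^{n-1})$ is a bounded subsolution for $-\partial_\sigma^2+1$ with source $\|\bar E(\sigma)\|_{L^2}$. In degree one, the homogeneous solutions are $e^{\pm\sigma}(mv\pm v')$, so there is a Green function bounded by $Ce^{-|\sigma-\sigma'|}$. In degree zero, $v'$ is a periodic homogeneous solution. The solution operator of the initial value problem therefore grows at most linearly, and we integrate from $+\infty$. The resulting solution is linear in $\bar E$ and satisfies
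\[
\|\bar w(\sigma)\|_{L^2}\le C\int_\R\bigl(e^{-|\sigma-\sigma'|}+(1+\sigma'-\sigma)\mathbf1_{\{\sigma'>\sigma\}}\bigr)\|\bar E(\sigma')\|_{L^2}\dd\sigma'.
\]
Young's inequality and interior estimates give $\|e^{\sigma/2}\bar w\|_{W^{2,2n}}\le C\|e^{\sigma/2}\bar E\|_{L^{2n}}$.

\step{Step 2. A parametrix.}
For a Fowler background, split $E\in\cY$ by a cutoff into a part supported in the chart and a part supported away from $o$. Apply Step~1 to the first part and $(-L_{g_*})^{-1}$ to the second. Multiply each solution by a cutoff of the same type that equals one on the support of its source, and add. This defines a bounded map $\cG_0:\cY\to\cX$. The error $\cL\cG_0-\Id$ consists of terms of order at most one supported away from $o$, and a term with coefficient $f'(V_0)-f'(V)=o(|x|^{-2})$. It is therefore compact. For a regular background take $\cG_0=(-L_{g_*})^{-1}$. In both cases $\cL$ has a bounded right inverse on a closed subspace of finite codimension in $\cY$.

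\step{Step 3. The cokernel.}
It remains to show that $\cL\cX$ and the functions $\cD h$, with $h$ compactly supported in $\cO$, span $\cY$. Their span is closed by Step~2. Let $\psi\in\cY^*$ annihilate it. Then $\cL\psi=0$, so $\psi$ is smooth away from $o$. We have
\[
\cF(g,W)=c(n)W^p\bigl(\Scal_{W^{4/(n-2)}g^\flat}-4n(n-1)\bigr).
\]
Variations of $g$ and $W$ supported in $\cO$ produce all variations of $\hat g=V^{4/(n-2)}g_*$ supported in $\cO$. Since $\dd V_{\hat g}=V^{p+1}\dd V_{g_*}$, the function $\psi/V$ solves \eqref{eq:static} on $\cO$. Thus $\psi=0$ on $\cO$, and $\psi\equiv0$ by unique continuation. The last assertion of the lemma follows from a Neumann series.
\end{proof}

Fix tensors $h_i$ as in either assertion of the lemma. For small $\eps>0$, let $h_0$ be a smooth tensor with $h_0(o)=0$ and $\|h_0\|_{C^2}\le\eps^2$, and put
\begin{equation}\label{eq:family}
g_\tau=g_*+h_0+\sum_{i\ge1}\tau_ih_i,\qquad\cS=\{(w,\tau):\|w\|_\cX+|\tau|\le\eps\}.
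\end{equation}
On $\cS$ we have $V/2\le V+w\le2V$ by \eqref{eq:sobolev}. Expanding the coefficients of $L_{g_\tau^\flat}$, and using $|f(V+w)-f(V)-f'(V)w|\le CV^{p-2}w^2$, we obtain
\begin{equation}\label{eq:nonlinear}
\cF(g_\tau,V+w)=\cL w+\sum_{i\ge1}\tau_i\cD h_i+\cN(w,\tau),\qquad\|\cN(w,\tau)\|_\cY\le C\eps^2.
\end{equation}
Here $C$ is independent of $\eps$ and $h_0$.

\begin{proof}[Proof of Lemma~\ref{lem:background}]
\step{Step 1. Nonstatic sets.}
Choose $o'\ne o$ in the flat part of $\cU$ and a small ball $\cO$ about $o'$. Inside a cone of half-angle $\pi/4$ with vertex $o'$, choose disjoint balls accumulating only at $o'$. Make a $C^\infty$-small perturbation, supported in these balls, such that the Weyl tensor is nonzero somewhere in each of them.

We claim that every conformal metric $\hat g$ of constant scalar curvature is then nonstatic on $\cO$. Let $\psi\not\equiv0$ solve \eqref{eq:static}. Along geodesics, $\psi$ satisfies a linear second order ODE, so $\psi$ and $d\psi$ do not both vanish at $o'$. In a suitable neighborhood of $o'$, the set $\{\psi\ne0\}$ is therefore dense and has at most two components, each containing an open set outside the cone. On each component, $\hat g+\psi^2dt^2$ is an Einstein metric, and so it is analytic in normal coordinates \cite{DK}. Since $\{t=0\}$ is totally geodesic, $\hat g$ is analytic as well. Its Weyl tensor vanishes outside the cone, hence on each component, hence near $o'$. This is a contradiction.

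Repeat the construction in a second ball $\cO'\subset\cU$, disjoint from $\cO$ and away from $o$, and call the resulting metric $g_2$.

\step{Step 2. A nondegenerate solution.}
The metric $g_2$ is not locally conformally flat, so its Yamabe constant is less than that of the sphere \cite{Aubin}. Consequently, nearby metrics have Yamabe minimizers, and minimizers for metrics converging smoothly to $g_2$ subconverge smoothly to minimizers for $g_2$; see \cite{LP}. We normalize minimizers to solve \eqref{eq:yamabe}.

Apply Lemma~\ref{lem:inverse} on $\cO'$. By compactness, finitely many tensors $h_i$ supported in $\cO'$ make $(W,\tau)\mapsto\cF(g_2+\sum\tau_ih_i,W)$ a submersion at $(W,0)$ for every minimizer $W$ of $g_2$. Near these points its zero set is a finite dimensional smooth manifold. By Sard's theorem, the projection to $\tau$ has arbitrarily small regular values. For such a value, $g_*=(g_2+\sum\tau_ih_i)^\flat$ has a minimizer $V$ for which $\cL$ is invertible. The triple $(g_*,V,\cO)$ is a regular background.

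\step{Step 3. Fowler backgrounds.}
We use Byde's theorem \cite[Theorem~1.1]{Byde}, also contained in \cite{Santos}: \emph{if $V$ is a smooth positive solution on $M$, $\cL$ is invertible, and $g_*$ is conformally flat near $o$, then there are solutions $V_i$ of \eqref{eq:yamabe} that define complete metrics and converge to $V$ uniformly on compact subsets of $M\setminus\{o\}$.} By \cite{CGS}, each $V_i$ is asymptotic to a Fowler solution. The Pohozaev integral of $V_i$ over a small sphere about $o$ is independent of the radius, and it is a fixed multiple of \eqref{eq:hamiltonian}. It converges to the Pohozaev integral of $V$, which is zero. Hence the neck sizes tend to zero. Step~1 shows that $(g_*,V_i,\cO)$ is a background for large $i$.
\end{proof}

\section{Metric perturbation and the projected equation}\label{sec:projected}

Let $J$ be the standard complex structure on $\R^4$. Define
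\[
H_{ij}=2\bigl(\rho^2\delta_{ij}-z_iz_j-3(Jz)_i(Jz)_j\bigr)\qquad(1\le i,j\le4),
\]
and let all other components of $H$ vanish. For a smooth invariant function $q$, put $h=qH$ and $s=\rho^2q$. Direct differentiation gives
\begin{equation}\label{eq:gauge}
\operatorname{tr}h=0,\qquad hx=0,\qquad\diver h=0.
\end{equation}
The metric $\gamma=e^h$ is the sum of the flat metric in $(\rho,x_5,\dots,x_n)$ and a Berger metric on $S^3$. The scale factors $e^{\phi_i}$ of the latter are $\rho e^{-2s},\rho e^s,\rho e^s$, and its scalar curvature is $\rho^{-2}(8e^{-2s}-2e^{-8s})$. To obtain $\Scal_\gamma$ one adds $-2\sum\Delta\phi_i-\sum|\nabla\phi_i|^2-|\sum\nabla\phi_i|^2$, computed on the base. Thus
\[
K:=-c(n)\Scal_\gamma=c(n)\bigl(6|\nabla s|^2+\rho^{-2}(6-8e^{-2s}+2e^{-8s})\bigr).
\]
The quadratic part of $K$ is
\begin{equation}\label{eq:K2}
K_2[q]=6c(n)\bigl(|\nabla s|^2+8\rho^{-2}s^2\bigr).
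\end{equation}

For $\mu>0$ and $b\in\R^n$, let
\[
U=U_{\mu,b}=\Bigl(\frac\mu{\mu^2+|x-b|^2}\Bigr)^m,\qquad Z_0=\mu\partial_\mu U,\qquad Z_i=\mu\partial_{b_i}U\quad(1\le i\le n).
\]
Then $-\Delta U=f(U)$, $|Z_i|\le CU$, and $\int f(U)=\Lambda\mu^m$ with $\Lambda=\Lambda(n)>0$. For a metric $\gamma$ of determinant one that is Euclidean outside a compact set, put
\[
\cK=L_\gamma-\Delta,\qquad\cA(\mu,b)=\tfrac12\int_{\R^n}U\cK U\dd x.
\]

\begin{lemma}\label{lem:identities}
Let $\gamma=e^h$, where $h=qH$ and $q$ is invariant with compact support. With $B=e^{-h}-\Id+h$,
\begin{align}
\cK U&=KU+\diver(B\nabla U)-n(n-2)\mu^m\frac{h(b,b)}{(\mu^2+|x-b|^2)^{(n+2)/2}},\label{eq:KU}\\
\cA(\mu,b)&=\frac12\int KU^2\dd x-\frac{(n-2)^2}2\mu^{n-2}\int\frac{B(b,b)}{(\mu^2+|x-b|^2)^n}\dd x.\label{eq:A}
\end{align}
\end{lemma}

\begin{proof}
We have $\cK U=KU+\diver(B\nabla U)-\diver(h\nabla U)$. Now \eqref{eq:gauge} and the formula for $\nabla^2U$ give \eqref{eq:KU}. As in \cite{Brendle}, the tensor $\partial_iU\partial_jU-c(n)\partial_{ij}(U^2)$ is a multiple of $\delta_{ij}$, so $\int h(\nabla U,\nabla U)=0$. Since $Bx=0$, integration by parts gives \eqref{eq:A}.
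\end{proof}

We now add one bubble to a function $W$. It is important that $W$ need not solve any equation.

\begin{proposition}\label{prop:local}
There are $\eps_0,c,C>0$, depending only on $n$, with the following property. Let $h$ be a smooth trace free symmetric tensor and let $W\ge0$. Assume that both are supported in $B_2$, and that
\[
\|h\|_{C^2}+\|W\|_{C^{1,1/2}}\le\eps_0,\qquad0<\mu\le\eps_0,\qquad|b|\le1/4.
\]
Put $\gamma=e^h$ and
\[
\kappa=\|\cK U\|_{\dot H^{-1}}+\sum_{i=0}^n\|\cK Z_i\|_{\dot H^{-1}},\qquad\Psi(\mu,b)=\cA(\mu,b)+\Lambda\mu^mW(b).
\]
There are $Y\in\dot H^1(\R^n)$ and $G\in\R^{n+1}$, continuous in $(\mu,b,h,W)\in\R\times\R^n\times C^2\times C^0$, such that
\begin{gather}
G_0=\mu\partial_\mu\Psi+O(\mu^{m+1}+\kappa^2),\qquad G_i=\mu\partial_{b_i}\Psi+O(\mu^{m+3/2}+\kappa^2)\quad(i\ge1),\label{eq:G}\\
\|Y-U\|_{\dot H^1}+\|Y\|_{C^{1,1/2}(B_1\setminus B_{1/2})}\le C(\mu^{m/2+1}+\kappa).\label{eq:Y}
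\end{gather}
If $G=0$, then
\begin{equation}\label{eq:local}
-L_\gamma Y=f(W+Y)-f(W),\qquad0\le Y\le C\mu^{-m},\qquad\int_{B_\mu(b)}Y^{p+1}\dd x\ge c.
\end{equation}
\end{proposition}

\begin{proof}
\step{Step 1. Contraction.}
For $Y=U+\phi$, consider the equation in \eqref{eq:local} with multipliers $\beta_i$:
\begin{equation}\label{eq:projected}
-\Delta\phi-f'(U)\phi=\cR+\cN_0(\phi)+\sum_{i=0}^n\beta_if'(U)Z_i,\qquad\int f'(U)Z_i\phi=0\quad(0\le i\le n),
\end{equation}
where
\[
\cR=\cK U+f(U+W)-f(U)-f(W),\qquad\cN_0(\phi)=\cK\phi+f(U+W+\phi)-f(U+W)-f'(U)\phi.
\]
The kernel of $-\Delta-f'(U)$ in $\dot H^1$ is spanned by the $Z_i$ \cite[Lemma~A1]{BE}. Hence the linear problem for $(\phi,\beta)$ has a bounded inverse on $\dot H^{-1}$, whose norm is independent of $(\mu,b)$ by scaling. Since $f'$ is H\"older continuous with exponent $p-1$, the Lipschitz constant of $\cN_0:\dot H^1\to\dot H^{-1}$ on the ball of radius $t$ is at most $C(\eps_0^{p-1}+t^{p-1})$. Also,
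\[
|f(U+W)-f(U)-f(W)|+|f'(U+W)-f'(U)|U\le C\min\{U^{p-1}W,W^{p-1}U\}.
\]
The right side is at most $C\min\{\mu^2|x-b|^{-4},\mu^m|x-b|^{2-n}\}$. Splitting at $|x-b|=\sqrt\mu$ shows that its $L^{2n/(n+2)}$ norm is $O(\mu^{m/2+1})$. As $\kappa\le C\eps_0$, the contraction principle gives a unique small solution of \eqref{eq:projected}. It is continuous in the data, and
\[
\|\phi\|_{\dot H^1}+|\beta|\le C(\mu^{m/2+1}+\kappa).
\]
Define $G_i=\langle\cR+\cN_0(\phi),Z_i\rangle$. Testing \eqref{eq:projected} with $Z_i$ shows that $G=0$ if and only if $\beta=0$.

\step{Step 2. The expansion of $G$.}
For $a>0$ and $t\in\R$ we have $|f(a+t)-f(a)-f'(a)t|\le Ca^{p-2}t^2$. Using this with $a=U+W\ge U$, together with $|Z_i|\le CU$ and Step~1, we find
\[
|\langle\cN_0(\phi),Z_i\rangle|\le C(\kappa+\mu^{m/2+1})\|\phi\|_{\dot H^1}+C\int U^{p-1}\phi^2\le C(\mu^{m+2}+\kappa^2).
\]
Because $\cK$ is symmetric, $\langle\cK U,Z_i\rangle$ equals $\mu\partial_\mu\cA$ for $i=0$ and $\mu\partial_{b_i}\cA$ for $i\ge1$. Next,
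\[
|f(U+W)-f(U)-f(W)-f'(U)W|\le C\min\{W^p,U^{p-1}W\}\le C\min\{1,\mu^2|x-b|^{-4}\}.
\]
We have $|Z_0|\le C\mu^m|x-b|^{2-n}$, and $|Z_i|\le C\mu^{m+1}|x-b|^{1-n}$ for $i\ge1$. So this remainder contributes $O(\mu^{m+1})$ to $G_0$ and $O(\mu^{m+3/2})$ to $G_i$. Finally,
\begin{align*}
\int f'(U)Z_0W&=m\Lambda\mu^mW(b)+O(\mu^{m+1}),\\
\int f'(U)Z_iW&=\mu\int f(U)\partial_iW=\Lambda\mu^{m+1}\partial_iW(b)+O(\mu^{m+3/2}).
\end{align*}
This proves \eqref{eq:G}.

\step{Step 3. Pointwise bounds.}
The function $Y$ satisfies $-L_\gamma Y=aY+\sum\beta_if'(U)Z_i$ with $|a|\le C(1+|Y|^{p-1})$. On a ball where $\|Y\|_{L^{p+1}}$ is small, the Brezis--Kato iteration \cite{BK} and $W^{2,2n}$ estimates bound the scaled interior $C^{1,1/2}$ norm of $Y$ by a multiple of $\|Y\|_{L^{p+1}}$ plus the scaled supremum of the source. On $B_2\setminus B_{3/8}$ we have $U\le C\mu^m$, and \eqref{eq:Y} follows.

Now let $G=0$. The same estimate, on balls whose radius is a small multiple of $\mu$, gives $|Y|\le C\mu^{-m}$. Testing the equation with the negative part $Y_-$ gives
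\[
\|Y_-\|_{\dot H^1}^2\le C\eps_0\|Y_-\|_{\dot H^1}^2+\int f'(W)Y_-^2\le C\eps_0^{p-1}\|Y_-\|_{\dot H^1}^2,
\]
so $Y\ge0$. The integral bound in \eqref{eq:local} follows from the smallness of $\phi$.
\end{proof}

We apply this proposition in balls $B_{2\varrho}(a)$, after rescaling to $B_2$ and multiplying functions by $\varrho^m$. The quantities $G$, $\kappa$, $\Psi$ and the operators $\mu\partial_\mu$, $\mu\partial_{b_i}$ are unaffected. In the error terms, $\mu$ becomes $\mu/\varrho$.

\section{Reduced energy and bubble parameters}\label{sec:energy}

For an invariant polynomial $q=q(x')$ and $\hat b\in\R^{n-2}\times\{0\}$, the quadratic part of \eqref{eq:A} is
\begin{equation}\label{eq:model}
A_q(\lambda,\hat b)=\frac12\int K_2[q]\,U_{\lambda,\hat b}^2\dd x-\frac{(n-2)^2}4\lambda^{n-2}\int\frac{|qH\hat b|^2}{(\lambda^2+|x-\hat b|^2)^n}\dd x.
\end{equation}
We write $A_q(\lambda)=A_q(\lambda,0)$, which is positive for $q\ne0$, and we denote by $\sH_q(\lambda)$ the Hessian in $\hat b$ at $\hat b=0$. For $q=F(r^2)$ we write $A_F$ and $\sH_F$. If $q=aF(r^2/\nu^2)$, then
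\begin{equation}\label{eq:scaling}
A_q(\lambda)=a^2\nu^4A_F(\lambda/\nu),\qquad\sH_q(\lambda)=a^2\nu^2\sH_F(\lambda/\nu).
\end{equation}

The next lemma passes from this model to the vector $G$. Consider a sequence of the following data, with the index suppressed:
\begin{itemize}
\item[-] a ball $B_{2\varrho}(a)$ with $a\in\Pi$;
\item[-] a tensor $h=qH+\tilde h$, with $q$ invariant and supported in the ball, and a function $W$, such that $h$ and $W$ satisfy the hypotheses of Proposition~\ref{prop:local} after rescaling;
\item[-] numbers $\nu,\alpha>0$ and a map $y(\eta)=y^0+(\ell_1\eta_1,\ell_2\eta_2)$ with $0<\ell_i\le C\varrho$.
\end{itemize}
Put $\delta=\nu/\varrho$. We parametrize the bubble by $\xi=(\lambda,\eta)\in(0,\infty)\times\R^2$ and $\xi'\in\overline{B_1}\subset\R^{n-2}$:
\begin{equation}\label{eq:parameters}
\mu=\nu\lambda,\qquad b=(\nu\delta^{3/4}\xi',y(\eta)).
\end{equation}
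If $Q$ is a closed ball centered at $\xi^0$, we say that a field $(\Xi,\Xi')\in\R^3\times\R^{n-2}$ on $Q\times\overline{B_1}$ \emph{points outward} if $\Xi\cdot(\xi-\xi^0)>0$ for $\xi\in\partial Q$ and $\Xi'\cdot\xi'>0$ for $|\xi'|=1$.

\begin{lemma}\label{lem:outward}
Assume the following along the sequence, uniformly for $\xi$ near $\xi^0=(\lambda^0,\eta^0)$ and $|\xi'|\le1$.
\begin{itemize}
\item[\textup{(a)}] $|(0,y(\eta))-a|\le\varrho/8$, $\delta\to0$, $\delta^m\le C\alpha^2$ and $\alpha^2=o(\delta)$. The rescaled $C^2$ norm of $\tilde h$ is $o(\alpha^2\delta)$.
\item[\textup{(b)}] The function $\hat q(X,\eta)=\alpha^{-1}\nu^2q((0,y(\eta))+\nu X)$ converges locally smoothly to a polynomial $q_\eta(X')$. For some $d$ with $2d<m$,
\[
|\nabla_X^i\nabla_\eta^j\hat q|\le C(1+|X|)^{d-2-i}\qquad(i,j\le1).
\]
\item[\textup{(c)}] $\alpha^{-2}\Lambda\mu^mW(b)$ converges in $C^1$, as a function of $\xi$, to a smooth function $I(\xi)$.
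\item[\textup{(d)}] $\Psi_0(\xi)=A_{q_\eta}(\lambda)+I(\xi)$ has a nondegenerate critical point at $\xi^0$, and $\sH_{q_{\eta^0}}(\lambda^0)$ is invertible.
\end{itemize}
Then there are a closed ball $Q$ centered at $\xi^0$ and invertible matrices $\sM(\xi)$, continuous in $\xi$ and independent of $\tilde h$ and $W$, such that eventually $\sM G$ points outward on $Q\times\overline{B_1}$ and $\delta^{m/2+1}+\kappa\le C\alpha$.
\end{lemma}

\begin{proof}
The tensor $\tilde h$ changes $\kappa$, $\mu\partial_\mu\cA$ and $\mu\nabla_b\cA$ by $o(\alpha^2\delta)$. We may therefore compute these quantities with $\tilde h=0$. In the variable $X$, the metric is $\exp(\alpha\hat qH)$, and the bubble has scale $\lambda$ and center $\hat b=\delta^{3/4}\xi'$.

\step{Step 1. The metric term.}
The tensor $\alpha\hat qH$ and its $\eta$-derivatives are uniformly bounded, because $\ell_i\le C\varrho$, and they tend to zero locally. By (b), $\alpha^{-2}K$ and $\alpha^{-2}B$ converge locally to $K_2[q_\eta]$ and $\frac12(q_\eta H)^2$, together with their first $\eta$-derivatives. They and these derivatives are bounded by $C(1+|X|)^{2d-2}$ and $C(1+|X|)^{2d}$, respectively. Apply dominated convergence in \eqref{eq:A}, with $\hat b$ as a free variable. It shows that $\alpha^{-2}\cA\to A_{q_\eta}(\lambda,\hat b)$ with first derivatives in $\xi$ and with two derivatives in $\hat b$. Since $\cA$ is even in $\hat b$, at $\hat b=\delta^{3/4}\xi'$ we obtain
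\begin{equation}\label{eq:Alimit}
\alpha^{-2}\nabla_\xi\cA=\nabla_\xi A_{q_\eta}(\lambda)+o(1),\qquad
\alpha^{-2}\delta^{-3/4}\nabla_{\hat b}\cA=\sH_{q_\eta}(\lambda)\xi'+o(1).
\end{equation}

\step{Step 2. The residual.}
By \eqref{eq:KU} and its derivatives in the bubble parameters,
\[
|\cK U|+\sum_i|\cK Z_i|\le C\alpha^2(1+|X|)^{2d-n}+C\alpha|\hat b|(1+|X|)^{d-n-2}.
\]
Both powers belong to $L^{2n/(n+2)}$, since $2d<m$. Hence $\kappa\le C(\alpha^2+\alpha\delta^{3/4})$ and $\kappa^2=o(\alpha^2\delta)$. This also gives the last assertion of the lemma.

\step{Step 3. The boundary condition.}
The errors in \eqref{eq:G} are $o(\alpha^2)$ for $G_0$ and $o(\alpha^2\delta)$ for the other components. Moreover, $\ell_i/\mu\le C/\delta$, and the contribution of $W$ to $\mu\nabla_b\Psi$ is $O(\delta^{m+1})=O(\alpha^2\delta)$. By (c) and \eqref{eq:Alimit},
\begin{align*}
\alpha^{-2}\Bigl(\frac{G_0}\lambda,\frac{\ell_1}\mu G_{n-1},\frac{\ell_2}\mu G_n\Bigr)&=\nabla\Psi_0(\xi)+o(1),\\
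\alpha^{-2}\lambda^{-1}\delta^{-3/4}(G_1,\dots,G_{n-2})&=\sH_{q_\eta}(\lambda)\xi'+o(1).
\end{align*}
Multiply the first line by $(\nabla^2\Psi_0(\xi^0))^{-1}$ and the second by $\sH_{q_\eta}(\lambda)^{-1}$. By (d), the limiting field points outward if $Q$ is small. The same then holds far along the sequence.
\end{proof}

We now give the two models to which the lemma will be applied. The first is a variant of \cite[Proposition~5.1]{II}.

\begin{proposition}\label{prop:quadratic}
For every $n\ge30$ there is a polynomial $F$ of degree at most two such that $A_F'(1)=0$, $A_F''(1)\ne0$, and $\sH_F(1)$ is invertible.
\end{proposition}

The proof is in Appendix~\ref{app}. For the second model, put $k=\lfloor\sqrt n/2\rfloor$, so that $N=4m/k$. Assign the weights
\begin{equation}\label{eq:weights}
1\ \text{to }y_1,\qquad1+\frac1k\ \text{to }y_2,\qquad1+\frac4k\ \text{to }x'.
\end{equation}

\begin{proposition}\label{prop:polynomial}
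For every sufficiently large $n$ there is $v_0>0$ with the following property. For each Fowler profile $v$ with $\min v<v_0$, there is an invariant polynomial $P(x',y)$ such that $\rho^2P$ is weighted homogeneous of weight $N/2$, and
\[
\Psi_0(\lambda,\eta)=A_{P(\cdot,\eta)}(\lambda)+\Lambda\lambda^m\eta_1^{-m}v(-\log\eta_1)
\]
has a nondegenerate critical point, with $\lambda,\eta_1,\eta_2>0$, at which $\sH_{P(\cdot,\eta)}(\lambda)$ is invertible.
\end{proposition}

\begin{proof}
\step{Step 1. The polynomial.}
Let $D=37$ and $F(t)=(1-t)^D$. Every integer that is at least $k(k-1)$ has the form $ki+(k+1)j$ with integers $i,j\ge0$. Since $k^2\le n/4$, for large $n$ we can therefore solve
\[
ki+(k+1)j=n-2-(2k+8)-8D(k+1)-2k(k+1).
\]
For constants $a,\eps_1>0$ to be chosen, set
\begin{equation}\label{eq:P}
P=a\,y_1^iy_2^j\bigl((y_2^k-y_1^{k+1})^2+\eps_1y_1^{2k+2}\bigr)\bigl(y_2^8-y_1^6r^2\bigr)^D.
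\end{equation}
Then $\rho^2P$ has weight $(n-2)/k=N/2$. Introduce coordinates $(\zeta_1,\zeta_2,\sigma)$ by
\[
\eta_1=e^{-\sigma},\qquad\eta_2=\eta_1^{1+1/k}e^{\zeta_2},\qquad\lambda=\eta_2^4\eta_1^{-3}e^{\zeta_1}.
\]
The last factor of $P(\cdot,\eta)$ is $\eta_2^{8D}F(r^2/\nu^2)$ with $\nu=\eta_2^4\eta_1^{-3}$. By \eqref{eq:scaling}, $\Psi_0=e^{S_1}+e^{S_2}$, where
\begin{align*}
S_1&=2\log a-N\sigma+p_1(\zeta_1)+p_2(\zeta_2),&
S_2&=\log\Lambda-N\sigma+m\zeta_1+4m\zeta_2+\log v(\sigma),\\
p_1(\zeta)&=\log A_F(e^\zeta),&
p_2(\zeta)&=2\log\bigl((e^{k\zeta}-1)^2+\eps_1\bigr)+(2j+16D+16)\zeta.
\end{align*}
With $\theta=e^{S_2-S_1}$, the critical point equations are
\begin{equation}\label{eq:critical}
p_1'(\zeta_1)=-m\theta,\qquad p_2'(\zeta_2)=-4m\theta,\qquad(\log v)'(\sigma)=\frac{N(1+\theta)}\theta.
\end{equation}
The Hessian of $\Psi_0$ in these coordinates is
\[
\sum_{l=1}^2e^{S_l}(\nabla^2S_l+\nabla S_l\otimes\nabla S_l)\ge\operatorname{diag}\bigl(e^{S_1}p_1'',e^{S_1}p_2'',e^{S_2}(\log v)''\bigr).
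\]
It is thus enough to solve \eqref{eq:critical} with $p_1'',p_2'',(\log v)''>0$ and $\sH_F(e^{\zeta_1})$ invertible. We may treat $\theta$ as a free parameter, because $a$ can be chosen last so that $e^{S_2-S_1}=\theta$.

\step{Step 2. The scale.}
By Lemma~\ref{lem:steep} and the mean value theorem, $p_1'\le-(3\log5-o(1))\sqrt n$ at some point, where $o(1)$ refers to $n\to\infty$. On the other hand, $4m/(k-4)=(4+o(1))\sqrt n$ and $3\log5>4$. Since $A_F$ is a nonconstant polynomial, $p_1'(\zeta)>0$ for large $\zeta$. Hence, for large $n$, the open set where
\[
p_1'<-\frac{4m}{k-4}\qquad\text{and}\qquad p_1''>0
\]
is nonempty. By Lemma~\ref{lem:hessian}, $\sH_F(\lambda)$ is singular for only finitely many $\lambda$. Choose $\zeta_1$ in this open set with $\sH_F(e^{\zeta_1})$ invertible, and put $\theta=-p_1'(\zeta_1)/m$. Then $\theta>4/(k-4)$, which is equivalent to
\begin{equation}\label{eq:slope}
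N(1+\theta)/\theta<m.
\end{equation}

\step{Step 3. The cusp and the neck.}
Write $e^{k\zeta}-1=\eps_1t$. Then
\[
p_2'(\zeta)=\frac{4kt(1+\eps_1t)}{1+\eps_1t^2}+2j+16D+16.
\]
As $\eps_1\to0$, the fraction tends to $4kt$ in $C^1_{\rm loc}$. For small $\eps_1$, the second equation in \eqref{eq:critical} therefore has a solution with $p_2''>0$.

Let $\sigma_0$ be a minimum point of $v$. As $\min v\to0$, the Fowler equation gives $v(\sigma_0+t)/v(\sigma_0)\to\cosh(mt)$ in $C^2_{\rm loc}$. Thus $(\log v)'(\sigma_0+t)\to m\tanh(mt)$ in $C^1_{\rm loc}$. By \eqref{eq:slope}, the third equation has a solution with $(\log v)''>0$ whenever $\min v$ is less than some $v_0(n)>0$.
\end{proof}

\section{Proof of the insertion propositions}\label{sec:insertion}

Fix a background and the family \eqref{eq:family}. Let $B_{2\varrho_j}(a_j)$ be disjoint balls in the chart, with $a_j\in\Pi\setminus\{0\}$, $a_j\to0$ and $\varrho_j\le\vartheta|a_j|$, where $\vartheta<1/4$. Put
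\[
\chi_j(x)=\chi\bigl((x-a_j)/\varrho_j\bigr),\qquad\tilde\chi_j(x)=\chi\bigl((x-a_j)/(2\varrho_j)\bigr).
\]
For $(w,\tau)\in\cS$, write $W=V+w$ and $g=g_\tau^\flat$. In the chart $\det g=1$, so the matrix $\log g$ is trace free. After rescaling the $j$th ball to $B_2$, the $C^2$ norm of $\tilde\chi_j\log g$ is $O(\eps)$, and the $C^{1,1/2}$ norm of $\tilde\chi_jW$ is $O(\vartheta^m)$ by \eqref{eq:sobolev}. We take $\eps$ and $\vartheta$ small and apply Proposition~\ref{prop:local} to these data, with bubble parameters $(\mu_j,b_j)$. This gives $Y_j$, $G^{(j)}$ and $\kappa_j$. Define
\[
E_j=2\langle\nabla\chi_j,\nabla Y_j\rangle_g+Y_j\Delta_g\chi_j+f(W+\chi_jY_j)-f(W)-\chi_j\bigl(f(W+Y_j)-f(W)\bigr).
\]
This function vanishes outside $B_{\varrho_j}(a_j)\setminus B_{\varrho_j/2}(a_j)$. By \eqref{eq:Y},
\begin{equation}\label{eq:Ej}
\|E_j\|_\cY\le C_j\bigl((\mu_j/\varrho_j)^{m/2+1}+\kappa_j\bigr),
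\end{equation}
where $C_j$ depends only on the background and the ball. For a Fowler background and $\varrho_j=\vartheta|a_j|$, we have $C_j\le C(\vartheta)|a_j|^{-1/2}$.

\begin{lemma}\label{lem:fixed}
Let $\eps$ be sufficiently small. Suppose that, for each $j$, the bubble parameters range over a set $Q_j\times\overline{B_1}$ as in Lemma~\ref{lem:outward}, and that $\sM_jG^{(j)}$ points outward for every $(w,\tau)\in\cS$. Suppose also that $\sum_j\sup\|E_j\|_\cY\le\eps^2$. Then, for some $(w,\tau)\in\cS$ and some bubble parameters, all $G^{(j)}$ vanish and
\begin{equation}\label{eq:solution}
u=V+w+\sum_j\chi_jY_j
\end{equation}
is a smooth positive solution of \eqref{eq:yamabe} for $g_\tau^\flat$.
\end{lemma}

\begin{proof}
Give $\cS$ the weak topology. Since $\cX$ is separable and reflexive, $\cS\times\prod_j(Q_j\times\overline{B_1})$ is convex, compact and metrizable. Let $\pi_j$ be the nearest point projection onto $Q_j\times\overline{B_1}$, and consider the map
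\[
\bigl(w,\tau,(\xi_j,\xi_j')_j\bigr)\longmapsto\Bigl(\cG\Bigl(\sum_jE_j-\cN(w,\tau)\Bigr),\ \bigl(\pi_j((\xi_j,\xi_j')-\sM_jG^{(j)})\bigr)_j\Bigr).
\]
By \eqref{eq:nonlinear}, its first component has norm at most $C\eps^2\le\eps$, so the set is mapped into itself.

Weak convergence in $\cX$ implies convergence in $C^1_{\rm loc}(M\setminus\{o\})$. By Proposition~\ref{prop:local}, each $G^{(j)}$ and $E_j$ is therefore continuous. The term $\cN$ is affine in $\nabla^2w$ and is bounded in $\cY$, so it is weakly continuous. The series $\sum E_j$ converges uniformly in $\cY$. Thus the map is continuous, and the Schauder--Tychonoff theorem provides a fixed point.

At the fixed point, $-\sM_jG^{(j)}$ lies in the outer normal cone of $Q_j\times\overline{B_1}$. The outward condition forces $G^{(j)}=0$. The first component gives $\cF(g_\tau,W)=\sum_jE_j$. By \eqref{eq:local} and the definition of $E_j$,
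\[
\cF(g_\tau,u)=\cF(g_\tau,W)-\sum_jE_j=0.
\]
Finally, $u\ge W\ge V/2$ and $u$ is locally bounded on $M\setminus\{o\}$, so $u$ is smooth there.
\end{proof}

In the next two proofs, the prescribed neighborhood of $g_*$ is taken to be a ball in $C^l$, with $l\ge2$. We arrange that $\|h_0\|_{C^l}\le\eps^2$. Then $g_\tau$ and $g_\tau^\flat$ lie in this neighborhood for small $\eps$.

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Use tensors $h_i$ supported in $\cO$, and choose the $\varrho_j$ so small that the balls are disjoint. With $F$ from Proposition~\ref{prop:quadratic}, set
\[
q_j=\eps_j\chi_j\Bigl(1+\frac{|(0,y)-a_j|^2}{\varrho_j^2}\Bigr)\nu_j^4F(r^2/\nu_j^2),\qquad h_0=\sum_j\bigl(e^{q_jH}-\Id\bigr).
\]
The polynomials $\nu^4F(r^2/\nu^2)$, $0<\nu\le1$, have bounded coefficients. We can therefore fix $\eps_j>0$ so that $\|e^{q_jH}-\Id\|_{C^{l+j}}\le2^{-j}\eps^2$ for all $\nu_j\le1$. Then $h_0$ is smooth and vanishes to infinite order at $o$. In the $j$th ball, $g_\tau^\flat=e^{q_jH}$, independently of $\tau$ and of the other scales.

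Fix $j$ and let $\nu=\nu_j\to0$. We apply Lemma~\ref{lem:outward} with
\[
\alpha=\eps_j\nu^6,\qquad(0,y(\eta))=a_j+\varrho_j(0,\eta),\qquad\tilde h=0,\qquad d=6,\qquad\xi^0=(1,0).
\]
Since $m\ge14$, we have $2d<m$ and $\delta^m=o(\alpha^2)$. So (a) holds, and (c) holds with $I=0$. Condition (b) holds with $q_\eta=(1+|\eta|^2)F(r^2)$, because $|X|\le C/\delta$ on the support of $\hat q$. Finally, $\Psi_0=(1+|\eta|^2)^2A_F(\lambda)$ satisfies (d). All of this is uniform on $\cS$.

Choose $\nu_j$ so small that $\sM_jG^{(j)}$ points outward, $\mu_j\le\mu_j^*$, and $\|E_j\|_\cY\le2^{-j}\eps^2$; the last condition is possible by \eqref{eq:Ej}. Lemma~\ref{lem:fixed} gives a solution \eqref{eq:solution} for $g=g_\tau^\flat$. The stated bounds follow from \eqref{eq:local} and $V/2\le W\le2V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:analytic}]
\step{Step 1. The metrics.}
Taking the $n$-jet at $o$ is a continuous linear map onto a finite dimensional space. Hence every smooth tensor can be approximated in $C^\infty$ by elements of $\cT$ having the same $n$-jet at $o$. By Lemma~\ref{lem:inverse}, we may thus take $h_i\in\cT$ with zero $n$-jet at $o$ for $i\ge1$. Fix these tensors, and then fix $\eps$.

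Let $P$ and $\xi^0=(\lambda^0,\eta^0)$ be given by Proposition~\ref{prop:polynomial}, and let $T$ be the period of $v$. For $R$ a large integer power of $e^T$, let $q$ be the product of $R^{-2}P(x/R)$ with a fixed radial cutoff that equals one near $o$ and is supported in the chart. Then $q\to0$ in $C^\infty$ as $R\to\infty$. Fix $R$ so large that $\|e^{qH}-\Id\|_{C^l}\le\eps^2/2$. Choose $h_0$ with $g_*+h_0\in\cT$ and $\|h_0\|_{C^l}\le\eps^2$, such that $g_*+h_0$ has the same $n$-jet at $o$ as $e^{qH}$. Then $g_\tau\in\cT$, and near $o$, uniformly for $|\tau|\le\eps$,
\begin{equation}\label{eq:jet}
|x|^i\bigl|\nabla^i(\log g_\tau^\flat-qH)\bigr|\le C|x|^n\qquad(i\le2).
\end{equation}

\step{Step 2. The balls.}
For $j\ge j_0$, put $t=e^{-jT}$ and
\begin{gather*}
a_j=(0,Rt\eta^0_1,0),\qquad\varrho_j=\vartheta|a_j|,\qquad\nu=Rt^{1+4/k},\\
\alpha=t^{N/2},\qquad y(\eta)=R\,(t\eta_1,t^{1+1/k}\eta_2).
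\end{gather*}
We fix $\vartheta$ so small that the balls are disjoint, and we check the hypotheses of Lemma~\ref{lem:outward} as $j\to\infty$, with $\tilde\chi_jq$ in place of $q$.

We have $\delta\asymp t^{4/k}$, so $\delta^m\asymp t^N=\alpha^2$. By \eqref{eq:jet}, the rescaled norm of $\tilde h$ is $O(t^n)=o(\alpha^2\delta)$. Thus (a) holds for $\eta$ near $\eta^0$. By the homogeneity \eqref{eq:weights},
\[
\hat q(X,\eta)=\tilde\chi_j\bigl((0,y(\eta))+\nu X\bigr)\,P\bigl(X',\ \eta_1+t^{4/k}X_{n-1},\ \eta_2+t^{3/k}X_n\bigr).
\]
All weights are at least one, so $P$ has degree at most $d-2$, where $d=\lceil N/2\rceil$. Also $2d<m$ for large $n$. This gives (b), with $q_\eta=P(\cdot,\eta)$.

Next, $\alpha^{-2}\mu^m=\lambda^m(Rt)^m$, and $\log(Rt)$ is an integer multiple of $T$. By the Fowler asymptotics and \eqref{eq:sobolev}, $(Rt)^mW(Rt\,\cdot)\to V_0$ in $C^1_{\rm loc}(\R^n\setminus\{0\})$, uniformly on $\cS$. Since $b/(Rt)\to(0,\eta_1,0)$ in $C^1$ as a function of $\xi$, condition (c) holds with
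\[
I=\Lambda\lambda^m\eta_1^{-m}v(-\log\eta_1).
\]
Condition (d) is Proposition~\ref{prop:polynomial}.

\step{Step 3. The solution.}
For large $j_0$, all the fields $\sM_jG^{(j)}$ point outward, and \eqref{eq:Ej} gives
\[
\sum_{j\ge j_0}\sup\|E_j\|_\cY\le C\sum_{j\ge j_0}e^{-jT(N-1)/2}\le\eps^2.
\]
Lemma~\ref{lem:fixed} yields a solution $u\ge V/2$ for $g_\tau^\flat$. Here $\mu_j^{-m}\asymp|a_j|^{-m-N}$. By \eqref{eq:local}, the maximum of $u$ on $B_{\varrho_j}(a_j)$ is comparable to $\mu_j^{-m}$, while $u\le2V$ outside these balls. This proves \eqref{eq:rate}. Multiplying $u$ by a smooth positive function on $M$ gives the required solution for $g_\tau\in\cT$.
\end{proof}

\appendix
\section{Calculations for the model energy}\label{app}

Let $F(t)=\sum_iF_it^i$ have degree less than $(n-6)/4$, so that the integrals below converge. For $q=F(r^2)$, formula \eqref{eq:K2} reads
\begin{equation}\label{eq:K2F}
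K_2[q]=6c(n)\bigl(12\rho^2F^2+8\rho^4FF'+4\rho^4r^2(F')^2\bigr).
\end{equation}
Let $\E$ denote expectation for the standard Gaussian measure on $\R^n$. Writing $(1+|x|^2)^{-a}$ as a Gamma integral, we obtain for a homogeneous polynomial $\mathsf P$ of degree $2l$
\begin{equation}\label{eq:gauss}
\int_{\R^n}\frac{\mathsf P(x)}{(1+|x|^2)^a}\dd x=\frac{\pi^{n/2}\,\Gamma(a-\frac n2-l)}{2^l\,\Gamma(a)}\,\E[\mathsf P].
\end{equation}
We have $\E[\rho^2r^{2l}]=4\prod_{i=0}^{l-1}(n+2i)$, and $\E[\rho^4r^{2l-2}]=\frac6n\E[\rho^2r^{2l}]$ for $l\ge1$. Consequently, for some $C_n>0$,
\begin{equation}\label{eq:AF}
A_F(\lambda)=C_n\sum_{i,j}F_iF_j\,(n+2i+2j+2ij)\,\mathsf r_{i+j}\,\lambda^{2i+2j+4},\qquad\mathsf r_l=\prod_{i=0}^{l-1}\frac{n+2i}{n-8-2i}.
\end{equation}
This is the analogue of the radial formula in \cite{BM} for $n-2$ transverse variables.

\begin{lemma}\label{lem:hessian}
We have $\sH_F(\lambda)=\operatorname{diag}(\mathsf h_1\Id_4,\mathsf h_2\Id_{n-6})$, where $\mathsf h_1,\mathsf h_2$ are quadratic forms in the $F_i$. In each of them, the coefficient of $F_iF_j$ is a constant multiple of $\lambda^{2i+2j+2}$. The coefficient of $F_0^2$ vanishes, and that of $F_0F_1$ does not. In particular, if $F_0F_1\ne0$, then $\sH_F(\lambda)$ is singular for only finitely many $\lambda$.
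\end{lemma}

\begin{proof}
The function \eqref{eq:model} is invariant under the action of $U(2)\times O(n-6)$ on $\hat b$, which gives the diagonal form. Since $\operatorname{tr}(qH)^2=24s^2$, taking traces gives
\[
\mathsf h_1=\frac18\int(\Delta_zK_2)\,U_{\lambda,0}^2\dd x-3(n-2)^2\lambda^{n-2}\int\frac{s^2\dd x}{(\lambda^2+|x|^2)^n},\qquad
\mathsf h_2=\frac12\int(\partial_5^2K_2)\,U_{\lambda,0}^2\dd x.
\]
The powers of $\lambda$ follow by scaling, so let $\lambda=1$. The coefficient of $F_0^2$ in $K_2$ is $72c(n)\rho^2$. It contributes nothing to $\mathsf h_2$. By \eqref{eq:gauss}, the coefficient of $F_0^2$ in each of the two terms of $\mathsf h_1$ is $72c(n)\int U_{1,0}^2$, and these cancel.

The coefficient of $F_0F_1$ is $6c(n)(24\rho^2r^2+8\rho^4)$ in $K_2$ and $2\rho^4r^2$ in $s^2$. We have $\Delta_z(24\rho^2r^2+8\rho^4)=192r^2+576\rho^2$ and $\E[\rho^4r^2]=24(n+2)$. Put $\mathsf m=c(n)\int x_1^2U_{1,0}^2>0$. By \eqref{eq:gauss}, the coefficient of $F_0F_1$ is $144(n+10)\mathsf m-144(n+2)\mathsf m=1152\mathsf m$ in $\mathsf h_1$, and $576\mathsf m$ in $\mathsf h_2$.
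\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quadratic}]
By \eqref{eq:AF}, $A_F'(1)/(2C_n)$ is the quadratic form in $(F_0,F_1,F_2)$ with matrix
\[
\begin{pmatrix}
2n&3(n+2)\mathsf r_1&4(n+4)\mathsf r_2\\
3(n+2)\mathsf r_1&4(n+6)\mathsf r_2&5(n+10)\mathsf r_3\\
4(n+4)\mathsf r_2&5(n+10)\mathsf r_3&6(n+16)\mathsf r_4
\end{pmatrix}.
\]
With $t=n-30\ge0$, its determinant is
\[
-\frac{64n(n+4)\mathsf r_2^2\,\bigl(12t^4+929t^3+24014t^2+208744t+38272\bigr)}{(n-8)(n-10)(n-12)^2(n-14)}<0.
\]
The first diagonal entry is positive, so the form is nondegenerate and indefinite. A quadratic form that vanishes on a nonempty relatively open subset of its null cone is therefore a multiple of it. By \eqref{eq:AF}, $A_F''(1)$ is not such a multiple. By Lemma~\ref{lem:hessian}, neither are $\mathsf h_1$ and $\mathsf h_2$ at $\lambda=1$. Hence some $F$ in the null cone avoids the zero sets of all three.
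\end{proof}

\begin{lemma}\label{lem:steep}
For $F(t)=(1-t)^D$ with $D=37$,
\[
\liminf_{n\to\infty}\frac{A_F\bigl(e^{-1/(3\sqrt n)}\bigr)}{A_F(1)}\ge5.
\]
\end{lemma}

\begin{proof}
The numbers $\mathsf r_l$ are the moments of the probability density proportional to $t^{n/2-1}(1+t)^{3-n}$ on $(0,\infty)$. Substitute $t=e^{2\omega/\sqrt n}$ and $\lambda=e^{a/\sqrt n}$. Then \eqref{eq:AF} becomes
\[
A_F(\lambda)=C_n'\lambda^4\int_\R\Theta\bigl(e^{2(\omega+a)/\sqrt n}\bigr)\,e^{3\omega/\sqrt n}\cosh(\omega/\sqrt n)^{3-n}\dd\omega,
\]
where $\Theta(t)=nF^2+4tFF'+2t^2(F')^2$. As $n\to\infty$, the density converges to $e^{-\omega^2/2}$, and it is bounded by $Ce^{-|\omega|}$ for large $n$. For fixed $a$,
\[
4^{-D}n^{D-1}\Theta\bigl(e^{2(\omega+a)/\sqrt n}\bigr)\to(\omega+a)^{2D}+\tfrac12D^2(\omega+a)^{2D-2},
\]
and the left side is bounded by $Ce^{|\omega|/2}$ for large $n$. By dominated convergence, $A_F(e^{a/\sqrt n})/A_F(1)\to\Phi(a)/\Phi(0)$, where
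\[
\Phi(a)=\E\bigl[(\omega+a)^{2D}+\tfrac12D^2(\omega+a)^{2D-2}\bigr]
\]
and $\omega$ is a standard Gaussian variable. The binomial theorem gives $\E[(\omega+a)^{2l}]\ge(1+la^2)\E[\omega^{2l}]$. Thus $\Phi(-1/3)/\Phi(0)\ge1+36/9=5$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Aubin} T.~Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. 55 (1976), 269--296.
\bibitem{BE} G.~Bianchi and H.~Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.
\bibitem{Brendle} S.~Brendle, \emph{Blow-up phenomena for the Yamabe equation}, J. Amer. Math. Soc. 21 (2008), 951--979.
\bibitem{BM} S.~Brendle and F.~C.~Marques, \emph{Blow-up phenomena for the Yamabe equation II}, J. Differential Geom. 81 (2009), 225--250.
\bibitem{BK} H.~Brezis and T.~Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.
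\bibitem{Byde} A.~Byde, \emph{Gluing theorems for constant scalar curvature manifolds}, Indiana Univ. Math. J. 52 (2003), 1147--1199.
\bibitem{CGS} L.~Caffarelli, B.~Gidas and J.~Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.
\bibitem{ChenMa} H.~Chen and L.~Ma, \emph{Complete conformal metrics of constant positive scalar curvature with prescribed isolated singularities}, arXiv:2610.31058.
\bibitem{CPP} P.~T.~Chru\'sciel, F.~Pacard and D.~Pollack, \emph{Singular Yamabe metrics and initial data with exactly Kottler--Schwarzschild--de Sitter ends II. Generic metrics}, Math. Res. Lett. 16 (2009), 157--164.
\bibitem{Corvino} J.~Corvino, \emph{Scalar curvature deformation and a gluing construction for the Einstein constraint equations}, Comm. Math. Phys. 214 (2000), 137--189.
\bibitem{dPKW} M.~del Pino, M.~Kowalczyk and J.~Wei, \emph{Concentration on curves for nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. 60 (2007), 113--146.
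\bibitem{DK} D.~DeTurck and J.~Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 249--260.
\bibitem{FM} A.~Fischer and J.~Marsden, \emph{Deformations of the scalar curvature}, Duke Math. J. 42 (1975), 519--547.
\bibitem{GLM} L.~Gong, Y.~Y.~Li and A.~Matos, \emph{On the sharp vanishing order of the Weyl tensor at a blow-up point for the Yamabe equation in all dimensions}, arXiv:2611.33646.
\bibitem{Grauert} H.~Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. 68 (1958), 460--472.
\bibitem{I} Z.-C.~Han, Q.~Jiang, H.-Y.~Wang, J.~Xiong and L.~Zhang, \emph{Isolated singularities of solutions to the Yamabe equation in higher dimensions I}, arXiv:2609.28323.
\bibitem{II} Z.-C.~Han, Q.~Jiang, H.-Y.~Wang, J.~Xiong and L.~Zhang, \emph{Isolated singularities of solutions to the Yamabe equation in higher dimensions II}, arXiv:2610.24703.
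\bibitem{HXZ} Z.-C.~Han, J.~Xiong and L.~Zhang, \emph{Asymptotic behavior of solutions to the Yamabe equation with an asymptotically flat metric}, J. Funct. Anal. 285 (2023), 109982.
\bibitem{LP} J.~M.~Lee and T.~H.~Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987), 37--91.
\bibitem{Liao} Y.~Liao, \emph{Isolated singularities of solutions to the Yamabe equation with boundary in higher dimensions II}, arXiv:2611.22818.
\bibitem{Marques08} F.~C.~Marques, \emph{Isolated singularities of solutions to the Yamabe equation}, Calc. Var. Partial Differential Equations 32 (2008), 349--371.
\bibitem{Marques09} F.~C.~Marques, \emph{Blow-up examples for the Yamabe problem}, Calc. Var. Partial Differential Equations 36 (2009), 377--397.
\bibitem{MPU} R.~Mazzeo, D.~Pollack and K.~Uhlenbeck, \emph{Moduli spaces of singular Yamabe metrics}, J. Amer. Math. Soc. 9 (1996), 303--344.
\bibitem{Santos} A.~Silva Santos, \emph{A construction of constant scalar curvature manifolds with Delaunay-type ends}, Ann. Henri Poincar\'e 10 (2010), 1487--1535.
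\bibitem{Taliaferro} S.~D.~Taliaferro, \emph{Existence of large singular solutions of conformal scalar curvature equations in $S^n$}, J. Funct. Anal. 224 (2005), 192--216.
\bibitem{XZ} J.~Xiong and L.~Zhang, \emph{Isolated singularities of solutions to the Yamabe equation in dimension 6}, Int. Math. Res. Not. (2022), 9571--9597.
\end{thebibliography}

\end{document}
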